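\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathscr{C}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\Z{\mathscr{Z}}
\def\T{\mathcal{T}}
\def\R{\mathcal{R}}
\def\I{\mathcal{I}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\A{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\OO{\mathcal{O}}
\def\kk{\mathbf{k}}
\def\pe{^{\perp_1}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
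\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Cotorsion pairs in 2-Calabi-Yau categories of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cotorsion pairs in every 2-Calabi-Yau triangulated category that has a locally bounded cluster tilting subcategory. They correspond bijectively to cluster tilting subcategories equipped with a set of vertices separating the green vertices from the red ones. This covers the cluster categories of all locally finite quivers without infinite paths, together with type $A_\infty^\infty$, the Igusa-Todorov categories and finite rank, where classifications were known. We deduce that contravariantly finite rigid subcategories can be completed to cluster tilting subcategories, and we list the $t$-structures in the cluster category of an infinite quiver in terms of the tails of the quiver.
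\end{abstract}

\maketitle

\section{Introduction}

A cotorsion pair builds a triangulated category out of two subcategories with no extensions from the first to the second. The notion, studied by Iyama and Yoshino \cite{IY} and by Nakaoka \cite{N}, has $t$-structures and cluster tilting subcategories as its two extreme cases. For cluster categories \cite{BMRRT} and other 2-Calabi-Yau categories with cluster tilting subcategories, the principal classifications are the following.
\begin{enumerate}
\item The types $A_n$ and $D_n$ are due to Holm, J{\o}rgensen and Rubey \cite{HJR1,HJR2}, and unpunctured marked surfaces to Zhang, Zhou and Zhu \cite{ZZZ}.
\item Zhou and Zhu \cite{ZZ} settled the general case of finite rank, in which there is a cluster tilting object. Their proof rests on the absence of non-trivial $t$-structures in an indecomposable category of this kind.
\item In infinite rank, Ng \cite{Ng} treated type $A_\infty$. Chang, Zhou and Zhu \cite[Theorem 4.4]{CZZ} treated type $A_\infty^\infty$, by means of $\tau$-compact Ptolemy diagrams.
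\item Gratz, Holm and J{\o}rgensen \cite{GHJ} extended both results in (3) to the categories $\CC(\Z)$ of Igusa and Todorov \cite{IT}, which are modelled on discs with infinitely many marked points. For finitely many limit points, Gratz and Zvonareva \cite{GZ} described the $t$-structures, and Franchini \cite{F} dealt with the completed categories, which are no longer 2-Calabi-Yau.
\end{enumerate}

The results in (3) and (4) are confined to type $A$ and depend on a model by arcs. The method of (2) does not carry over to infinite rank, because non-trivial $t$-structures exist there and the core of a cotorsion pair need not be functorially finite.

We give one classification for all 2-Calabi-Yau categories $\CC$ having a locally bounded cluster tilting subcategory $\T$. Every 2-Calabi-Yau category in the list above is of this kind. So is the cluster category $\CC(Q)$ of any locally finite quiver without infinite paths \cite{LP}, for instance a quiver of type $D_\infty$ or an infinite wild quiver. The choice of $\T$ colours each vertex of the quiver of each cluster tilting subcategory $\R$ green or red. Our main result, Theorem~\ref{main}, has two parts.
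\begin{itemize}
\item The cotorsion pairs are in bijection with the pairs $(\R,\I)$, where $\R$ is cluster tilting and $\I$ is any set of vertices meeting every arrow between a green and a red vertex. No finiteness or convergence condition is imposed on $\I$.
\item An extension-closed subcategory is the left half of a cotorsion pair as soon as the objects of $\T$ have right approximations by it.
\end{itemize}
The second statement holds only if $\T$ is locally bounded (Proposition~\ref{sharp}). Categories without cluster tilting subcategories, such as cluster tubes, are not considered. For infinite quivers we go on to list the $t$-structures explicitly (Theorem~\ref{tstr}), which Chang, Zhou and Zhu had done in type $A_\infty^\infty$.

Two ideas are borrowed. The rigid subcategory formed from the approximations of $\T$ appears, for $t$-structures in finite rank, in the proof of \cite[Theorem 4.1]{ZZ}. The colouring expresses the sign-coherence of indices proved by Dehy and Keller \cite{DK}; see \cite{JY} for $c$-vectors in infinite rank and \cite{K2} for the names of the colours.

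Section 2 collects background and examples. Section 3 introduces the colouring and proves the finiteness property that takes the place of compactness. The classification is proved in Section 4 and applied in Section 5.

\subsection*{Conventions}
We work over an algebraically closed field $\kk$, with duality $D$. The category $\CC$ is essentially small, Hom-finite, Krull-Schmidt, triangulated and 2-Calabi-Yau, so $\Hom(M,N)\cong D\Hom(N,M[2])$ naturally. Subcategories are full and closed under isomorphisms, finite sums and summands. We write $\ind\X$ for the set of isoclasses of indecomposables in $\X$, and $\X\vee\Y$ for $\add(\X\cup\Y)$. The class $\X*\Y$ consists of the middle terms of triangles $X\to M\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. Finally,
\[\X\pe=\{M\mid \Ext^1(\X,M)=0\}=\{M\mid\Ext^1(M,\X)=0\}.\]
``Almost all'' means all but finitely many.

\section{Preliminaries}

\subsection{Cotorsion pairs and cluster tilting subcategories}

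A pair $(\X,\Y)$ of subcategories is a \emph{cotorsion pair} if $\Ext^1(\X,\Y)=0$ and $\CC=\X*\Y[1]$. Its \emph{core} is $\X\cap\Y$. It is a \emph{$t$-structure} if $\X[1]\subseteq\X$, and then its \emph{heart} is $\X[-1]\cap\Y[1]$. A subcategory $\R$ is \emph{rigid} if $\R\subseteq\R\pe$, and \emph{cluster tilting} if $(\R,\R)$ is a cotorsion pair.

\begin{proposition}[{\cite[Section 2]{IY}; see also \cite[Proposition 2.2]{CZZ}}]\label{basic}\
\begin{enumerate}
\item In a cotorsion pair, $\X=\Y\pe$ is contravariantly finite and $\Y=\X\pe$ is covariantly finite. The pair is a $t$-structure if and only if its core is zero.
\item Let $\X$ be closed under extensions. If $Y\to X\to M\to Y[1]$ is a triangle in which $X\to M$ is a minimal right $\X$-approximation, then $Y\in\X\pe$. Hence $(\X,\X\pe)$ is a cotorsion pair if $\X$ is contravariantly finite. The dual statements also hold.
\end{enumerate}
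\end{proposition}

In particular, a contravariantly finite $\R$ with $\R=\R\pe$ is cluster tilting.

Let $\R$ be cluster tilting. An $\R$-module is a contravariant linear functor from $\R$ to vector spaces, and its \emph{support} is the subset of $\ind\R$ on which it is non-zero. By \cite{KR,KZ}, the functor
\[E\colon M\longmapsto\Ext^1(-,M)|_\R\]
induces an equivalence from $\CC/[\R]$ to the abelian category $\fp\R$ of finitely presented modules. The category $\R$ has sink and source morphisms \cite[Section 1]{LP}. Therefore the simple modules $S_R$, $R\in\ind\R$, are finitely presented, and so are all modules of finite length. The \emph{quiver} of $\R$ has vertex set $\ind\R$, and its arrows are given by the irreducible morphisms of the category $\R$. There is an arrow $R\to R'$ exactly when $\Ext^1_\R(S_{R'},S_R)\ne0$.

We call an object of $\CC$ \emph{reduced} if it has no non-zero summand in $\R$. For $R\in\ind\R$, let $R^*$ be the reduced object with $E(R^*)\cong S_R$. It is indecomposable.

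\begin{lemma}\label{neighbours}
Let $M$ be reduced, and consider the triangles
\[M\xrightarrow{a}R^0\xrightarrow{b}R^1\to M[1],\qquad R_1\to R_0\xrightarrow{a'}M\to R_1[1],\]
where $a$ and $a'$ are the minimal left and right $\R$-approximations, so that $R^1,R_1\in\R$.
\begin{enumerate}
\item Suppose that $EM$ has finite length. Then each indecomposable summand of $R^0$ is the source of an arrow ending in $\supp EM$.
\item If $M=R^*$, then $R^1\cong R\cong R_1$, and the indecomposable summands of $R^0\oplus R_0$ are exactly the vertices joined to $R$ by an arrow.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $b$ is radical because $a$ is left minimal. It is right minimal because $M$ is reduced. So $\Hom(-,R^0)\to\Hom(-,R^1)\to EM\to0$ is a minimal projective presentation, and $R'\in\ind\R$ is a summand of $R^0$ if and only if $\Ext^1_\R(EM,S_{R'})\neq0$. Passing to composition factors gives (1). For $M=R^*$ we get $R^1\cong R$, and the summands of $R^0$ are the sources of the arrows ending at $R$. The functor $\Ext^1(R^*,-)|_\R\cong DS_R$ is also simple, so the same argument in $\CC^{\rm op}$ describes $R_1$ and $R_0$.
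\end{proof}

\subsection{Locally bounded cluster tilting subcategories}

\begin{definition}
A cluster tilting subcategory $\T$ is \emph{locally bounded} if, for each $M\in\CC$, we have $\Hom(T,M)=0$ for almost all $T\in\ind\T$.
\end{definition}

By the Calabi-Yau property, $\Hom(M,T)$ then also vanishes for almost all $T$. As $\T$ is contravariantly finite, it is enough to check the definition for $M\in\T$. So this is the usual notion of a locally bounded category.

\begin{example}\label{examples}\
\begin{enumerate}
\item If $T$ is a cluster tilting object, then $\add T$ is locally bounded.
\item Let $Q$ be a locally finite quiver without infinite paths. The orbit category $\CC(Q)=D^b(\rep Q)/\tau^{-1}[1]$ is an algebraic 2-Calabi-Yau triangulated category, in which the projective representations $P_v$ generate a cluster tilting subcategory \cite{K1,LP}. This is locally bounded, since $\Hom(P_v,M)=M_v$ for $M\in\rep Q$ and each $P_w$ is finite dimensional.
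\item Let $\Z\subset S^1$ be an infinite discrete subset whose limit points are all two-sided. The indecomposables of $\CC(\Z)$ are the \emph{diagonals}, that is, the pairs of distinct non-neighbouring points of $\Z$. The space $\Ext^1$ between two diagonals is $\kk$ if they cross and $0$ otherwise; see \cite{IT} and \cite[Section 2]{GHJ}.

Enumerate $\Z=\{z_1,z_2,\dots\}$ and let $\Pi_n$, $n\ge3$, be the convex hull of $z_1,\dots,z_n$. Let $\T$ be generated by the diagonals which are sides of some $\Pi_n$. The sides of $\Pi_3,\dots,\Pi_n$ triangulate $\Pi_n$, and a diagonal contained in $\Pi_n$ crosses no side of $\Pi_m$ for $m\geq n$. So every diagonal crosses only finitely many members of $\T$, and it crosses none exactly when it belongs to $\T$. Hence $\T$ is contravariantly finite, cluster tilting and locally bounded.
\end{enumerate}
\end{example}

\section{Coloured cluster tilting subcategories}

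From now on, except in Proposition~\ref{sharp}, we fix a locally bounded cluster tilting subcategory $\T$ of $\CC$.

\subsection{A criterion for a rigid subcategory to be cluster tilting}

The next result is false for general $\T$; there is a counterexample of type $A_\infty$ in \cite[Section 3]{YZZ}.

\begin{proposition}\label{criterion}
A rigid subcategory $\R$ with $\T\subseteq\R*\R[1]$ is cluster tilting.
\end{proposition}

\begin{proof}
For each $T\in\T$ choose a triangle
\begin{equation}\label{tri}
T[-1]\xrightarrow{\iota}B_T\xrightarrow{d}A_T\xrightarrow{\pi}T,\qquad A_T,B_T\in\R.
\end{equation}
By rigidity, $\pi$ is a right $\R$-approximation. Put $FM=\bigoplus_{T\in\ind\T}\Hom(T[-1],M)$, a finite dimensional space. Since $\CC=\T[-1]*\T$, any morphism killed by $F$ factors through an object of $\T$.

We first show that each $M\in\CC$ has a right $\R$-approximation. Choose $f\colon R\to M$ with $R\in\R$ and $\dim\im Ff$ maximal. Then $\im Fg\subseteq\im Ff$ for every $g\colon R'\to M$ with $R'\in\R$. Form a triangle
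\begin{equation}\label{cone}
R\xrightarrow{f}M\xrightarrow{h}N\to R[1]
\end{equation}
and take a right $\T$-approximation $t\colon T\to N$. As $\Hom(A_T,R[1])=0$, there is $f'\colon A_T\to M$ with $hf'=t\pi$. For $g$ as above, $F(hg)=0$. So $hg$ factors through $\T$, hence through $t$, hence through $t\pi$. Write $hg=hf'u$. Then $g-f'u$ factors through $f$. Thus $(f,f')\colon R\oplus A_T\to M$ is a right $\R$-approximation.

Now let $M\in\R\pe$, and take $f$ in \eqref{cone} to be a right $\R$-approximation. Then $\Hom(\R,N)=0$. Every morphism $T[-1]\to M$ with $T\in\T$ factors through $\iota$, because $\Hom(A_T[-1],M)=0$. It therefore factors through $f$. So $Fh=0$, and $h$ is a composite $M\to T\to N$ with $T\in\T$. The first of these morphisms factors through $A_T$, because $\Hom(M,B_T[1])=0$. Since $\Hom(A_T,N)=0$, we get $h=0$. Hence $M$ is a summand of $R$, and $\R\pe=\R$.
\end{proof}

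\subsection{Definition of the colouring}

For the rest of this section, $\R$ is any cluster tilting subcategory. It need not be locally bounded. We choose the triangles \eqref{tri} so that $\pi$ is a minimal right $\R$-approximation, or equivalently so that $d$ is radical. They are then additive in $T$. Put
\[\R^+=\add\{A_T\mid T\in\T\},\qquad\R^-=\add\{B_T\mid T\in\T\}.\]
The vertices in $\R^+$ are called \emph{green}, and those in $\R^-$ \emph{red}.

\begin{lemma}\label{colour}
Every vertex of the quiver of $\R$ has exactly one colour.
\end{lemma}

\begin{proof}
By Proposition~\ref{criterion}, $\R^+\vee\R^-$ is cluster tilting, so it equals $\R$. For disjointness we recall the argument of \cite{DK}. By additivity it suffices to show that every $f\colon B_T\to A_T$ is radical. Since $\T$ is rigid, $\pi f\iota=0$. So $\pi f=gd$ for some $g\colon A_T\to T$, and $g=\pi a$ for some endomorphism $a$ of $A_T$. Then $\pi(f-ad)=0$, so $f=ad+db$ for some $b$. This is radical because $d$ is.
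\end{proof}

\begin{definition}
A subcategory $\I\subseteq\R$ is a \emph{separator} of $\R$ if every arrow between a green and a red vertex, in either direction, has at least one endpoint in $\I$.
\end{definition}

\subsection{A finiteness property of the colouring}

\begin{lemma}\label{almost}
Let $M\in\CC$. For almost all red vertices $B$, every morphism $B\to M$ factors through $\R^+$. For almost all green vertices $A$, every morphism $M\to A$ factors through $\R^-$.
\end{lemma}

\begin{proof}
By local boundedness, almost every red vertex is a summand of some $B_T$ with $T\in\ind\T$ and $\Hom(T[-1],M)=0$. For such $T$, every morphism $B_T\to M$ factors through $d$. Likewise, almost every green vertex is a summand of some $A_T$ with $\Hom(M,T)=0$, and then every morphism $M\to A_T$ factors through $d$.
\end{proof}

\begin{proposition}\label{finite}\
\begin{enumerate}
\item If all vertices in $\supp EM$ have the same colour, then $EM$ has finite length.
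\item Every subcategory $\UU$ with $\R^+\subseteq\UU\subseteq\R$ is contravariantly finite in $\CC$. Every subcategory $\VV$ with $\R^-\subseteq\VV\subseteq\R$ is covariantly finite in $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If the support is red, then $\Hom(\R^+,M[1])=0$, and Lemma~\ref{almost} for $M[1]$ shows that the support is finite. If it is green, then $\Hom(M[-1],\R^-)=0$, and we apply the lemma to $M[-1]$.

(2) For $M\in\CC$, the module $H=\Hom(-,M)|_\R$ is finitely generated. Let $H'$ be the submodule of morphisms factoring through $\UU$. By Lemma~\ref{almost}, $H/H'$ has finite length, so it is finitely presented. Hence $H'$ is generated by finitely many morphisms $R_i\to U_i\to M$ with $U_i\in\UU$. Then $\bigoplus U_i\to M$ is a right $\UU$-approximation. The second assertion follows in the same way from the $\R^{\rm op}$-module $\Hom(M,-)|_\R$.
\end{proof}

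\section{Classification of cotorsion pairs}

Let $\R$ be cluster tilting and let $\I\subseteq\R$. Throughout this section we write
\[\UU=\R^+\vee\I,\qquad\VV=\R^-\vee\I,\]
and $\A$ (resp.\ $\BB$) is the subcategory generated by the green (resp.\ red) vertices outside $\I$. Define
\begin{align*}
\X(\R,\I)&=\UU\vee\{M\text{ reduced}\mid\supp EM\subseteq\ind\A\},\\
\Y(\R,\I)&=\VV\vee\{M\text{ reduced}\mid\supp EM\subseteq\ind\BB\}.
\end{align*}
By Lemma~\ref{colour}, the intersection of these two subcategories is $\I$, and
\begin{equation}\label{perps}
\VV\pe=\X(\R,\I)\vee\BB,\qquad\UU\pe=\Y(\R,\I)\vee\A.
\end{equation}

\begin{lemma}\label{construct}
If $\I$ is a separator of $\R$, then $(\X,\Y)=(\X(\R,\I),\Y(\R,\I))$ is a cotorsion pair.
\end{lemma}

\begin{proof}
We first prove that $\Ext^1(X,Y)=0$ for $X\in\X$ and $Y\in\Y$. By \eqref{perps} we may assume that both objects are reduced. Complete their minimal left $\R$-approximations to triangles
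\[X\xrightarrow{a}U^0\to U^1\to X[1],\qquad Y\to V^0\to V^1\xrightarrow{c}Y[1].\]
The modules $EX$ and $EY$ have finite length by Proposition~\ref{finite}(1). There are no arrows between $\A$ and $\BB$, so Lemma~\ref{neighbours}(1) gives $U^0\in\UU$ and $V^0\in\VV$. Let $f\colon X\to Y[1]$. Since $\Hom(X,V^0[1])=0$, we have $f=cg$ for some $g\colon X\to V^1$, and $g$ factors through $a$. So $f$ factors through $U^0$. But $\Hom(U^0,Y[1])=0$, and therefore $f=0$.

It follows that $\Y\subseteq\X\pe\subseteq\UU\pe=\Y\vee\A$. No $A\in\ind\A$ lies in $\X\pe$, because $A^*\in\X$ and $\Ext^1(A,A^*)\ne0$. Hence $\Y=\X\pe$. In particular, $\Y$ is closed under extensions.

Let $B\in\BB$. By Proposition~\ref{finite}(2) there is a triangle $N\xrightarrow{j}U\to B\to N[1]$ in which $U\to B$ is a minimal right $\UU$-approximation. Then $j$ is radical and $N\in\UU\pe$. Since $\Ext^1(B,\R)=0$, every morphism from $N$ to $\R$ factors through $j$ and so is radical. Thus $N$ is reduced, and $N\in\Y$. This proves $\BB\subseteq\X*\Y[1]$, whence $\VV\pe\subseteq\X*\Y[1]$ by \eqref{perps}.

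Finally, $\VV$ is rigid, and it is covariantly finite by Proposition~\ref{finite}(2). So $(\VV\pe,\VV)$ is a cotorsion pair, and
\[\CC=\VV\pe*\VV[1]\subseteq\X*\Y[1]*\Y[1]=\X*\Y[1].\qedhere\]
\end{proof}

\begin{lemma}\label{exhaust}
Let $\X$ be closed under extensions, and suppose that every object of $\T$ has a right $\X$-approximation. Then $\X=\X(\R,\I)$ for some cluster tilting subcategory $\R$ and some separator $\I$ of $\R$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction of $\R$ and $\I$.} Put $\Y=\X\pe$ and $\I=\X\cap\Y$. For $T\in\T$, the minimal right $\X$-approximation gives a triangle
\[T[-1]\xrightarrow{\iota}Y_T\xrightarrow{d}X_T\xrightarrow{\pi}T\]
with $X_T\in\X$ and $Y_T\in\Y$. Let $\R=\add\{X_T,Y_T\mid T\in\T\}$. These triangles are additive in $T$, so $\R$ is rigid provided that each $X_T$ and each $Y_T$ is rigid.

Let $f\colon X_T\to X_T[1]$. Then $fd=0$, so $f=g\pi$ with $g\colon T\to X_T[1]$. As $\pi[1]g=0$, the morphism $g$ factors through $Y_T[1]$. Since $\Ext^1(X_T,Y_T)=0$, we get $f=0$. Next let $f\colon Y_T\to Y_T[1]$. Then $d[1]f=0$, so $f=\iota[1]g$ with $g\colon Y_T\to T$. As $g\iota=0$, the morphism $g$ factors through $X_T$, and again $f=0$.

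By Proposition~\ref{criterion}, $\R$ is cluster tilting. The triangles above are the ones defining its colouring, so $\R^+\subseteq\X$ and $\R^-\subseteq\Y$. Consequently
\[\I\subseteq\R\pe=\R,\qquad\R\cap\X=\UU,\qquad\R\cap\Y=\VV.\]
In particular $\supp EX\subseteq\ind\A$ for each $X\in\X$. Hence $\X\subseteq\X(\R,\I)$, and $EX$ has finite length by Proposition~\ref{finite}(1).

\emph{Step 2: $\I$ is a separator.} Let $X\in\X$, $A\in\supp EX$ and $e\in\Ext^1(A,X)$. Since $A\in\X$, the triangle $X\to X'\to A\xrightarrow{e}X[1]$ has $X'\in\X$. It yields an exact sequence
\[\Hom(-,A)|_\R\xrightarrow{e}EX\to EX'\to0.\]
By induction on the length, every quotient of $EX$ is of the form $EX''$ with $X''\in\X$. The same argument applies to the quotients of $\Ext^1(X,-)|_\R\cong DEX$, using triangles $A\to X'\to X\to A[1]$. So every submodule of $EX$, and hence every composition factor, is of this form too.

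Now let $A\in\ind\A$. As $A\notin\Y$, it lies in $\supp EX$ for some $X\in\X$. So $S_A\cong EX''$ for some $X''\in\X$, and $A^*$ is a summand of $X''$. We have shown that
\begin{equation}\label{star}
A^*\in\X\quad\text{for all }A\in\ind\A.
\end{equation}
By Lemma~\ref{neighbours}(2), every vertex joined to $A$ is a summand of an extension between $A$ and $A^*$. It therefore lies in $\R\cap\X=\UU$, and not in $\BB$. Thus $\I$ is a separator.

\emph{Step 3: $\X(\R,\I)\subseteq\X$.} Let $M$ be reduced with $\supp EM\subseteq\ind\A$. We prove $M\in\X$ by induction on the length of $EM$, which is finite. If $M\neq0$, choose $A\in\ind\A$ and $f\colon A^*\to M$ such that $Ef$ is injective. Let $a\colon A^*\to R^0$ be a left $\R$-approximation, and form a triangle
\[A^*\xrightarrow{g=\binom fa}M\oplus R^0\to M'\xrightarrow{w}A^*[1].\]
For $R\in\R$ the map $\Hom(g,R)$ is surjective, so its dual $\Hom(R,g[2])$ is injective. The map $\Hom(R,g[1])$ is injective by the choice of $f$. Hence $\Hom(R,w)=0$, and
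\[0\to S_A\to EM\to EM'\to0\]
is exact. Write $M'=M''\oplus R'$ with $M''$ reduced and $R'\in\R$. By induction, $M''\in\X$. Since $w$ vanishes on $R'$, we have $M\oplus R^0\cong L\oplus R'$, where $L$ is an extension of $M''$ by $A^*$. By \eqref{star}, $L\in\X$. As $M$ is reduced, it is a summand of $L$, so $M\in\X$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $\CC$ be a 2-Calabi-Yau triangulated category with a locally bounded cluster tilting subcategory $\T$. For subcategories $\X$ and $\Y$ of $\CC$, the following are equivalent.
\begin{enumerate}
\item $(\X,\Y)$ is a cotorsion pair.
\item $\X$ is closed under extensions, every object of $\T$ has a right $\X$-approximation, and $\Y=\X\pe$.
\item $\Y$ is closed under extensions, every object of $\T[-1]$ has a left $\Y$-approximation, and $\X=\Y\pe$.
\item $\X=\X(\R,\I)$ and $\Y=\Y(\R,\I)$ for a cluster tilting subcategory $\R$ and a separator $\I$ of $\R$.
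\end{enumerate}
The pair $(\R,\I)$ in {\rm(4)} is unique, and $\I$ is the core. Thus the cotorsion pairs in $\CC$ are in bijection with the cluster tilting subcategories equipped with a separator.
\end{theorem}

\begin{proof}
Proposition~\ref{basic} gives (1)$\Rightarrow$(2), and Lemma~\ref{construct} gives (4)$\Rightarrow$(1). If (2) holds, then $\X=\X(\R,\I)$ by Lemma~\ref{exhaust}, and $\Y=\X\pe=\Y(\R,\I)$ by Lemma~\ref{construct}. This is (4). The equivalence of (1) and (3) is that of (1) and (2) for $\CC^{\rm op}$ and $\T[-1]$.

In (4) we have $\I=\X\cap\Y$. The triangle \eqref{tri} has $A_T\in\X$, $B_T\in\Y$ and $d$ radical, so $\pi$ is the minimal right $\X$-approximation of $T$. Hence $\X$ determines all $A_T$ and $B_T$. By Lemma~\ref{colour}, it determines $\R$.
\end{proof}

\begin{example}
The cluster category of type $A_2$ has five cluster tilting subcategories, each with two vertices and one arrow. Both vertices of $\T$ are green and both vertices of $\T[-1]$ are red. The other three have one vertex of each colour. So there are $4+4+3\cdot3=17$ cotorsion pairs, in agreement with \cite{HJR1}.
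\end{example}

The hypothesis on $\T$ is necessary for the implication (2)$\Rightarrow$(1).

\begin{proposition}\label{sharp}
Let $\T$ be any cluster tilting subcategory. If every extension-closed subcategory containing $\T$ is the left half of a cotorsion pair, then $\T$ is locally bounded.
\end{proposition}

\begin{proof}
Let $\X$ consist of the objects $M$ such that $\Ext^1(T,M)=0$ for almost all $T\in\ind\T$. It is closed under extensions and contains $\T$, so $\X\pe\subseteq\T$. It also contains the objects $T^*$, formed with respect to $\T$, so $\X\pe=0$. The assumption now forces $\X=\CC$.
\end{proof}

\section{Applications}

\subsection{Classification of contravariantly finite rigid subcategories}

In the presence of a cluster tilting subcategory, every functorially finite rigid subcategory can be completed to a cluster tilting subcategory \cite[Appendix A]{SR}. For a contravariantly finite one, \cite[Theorem 3.1]{PZ} provides a completion which is only weakly cluster tilting. Under our standing hypothesis we obtain a cluster tilting completion, and a canonical one.

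\begin{corollary}
For a rigid subcategory $\UU$, the following are equivalent.
\begin{enumerate}
\item $\UU$ is contravariantly finite.
\item Every object of $\T$ has a right $\UU$-approximation.
\item $\R^+\subseteq\UU\subseteq\R$ for some cluster tilting subcategory $\R$.
\end{enumerate}
The subcategory $\R$ in {\rm(3)} is unique.
\end{corollary}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $(\UU,\UU\pe)$ is a cotorsion pair with core $\UU$ by Theorem~\ref{main}. So $\UU=\X(\R,\UU)$ for some $\R\supseteq\UU$, which gives (3). Proposition~\ref{finite}(2) gives (3)$\Rightarrow$(1). In (3), the morphisms $A_T\to T$ are the minimal right $\UU$-approximations, so $\UU$ determines $\R$.
\end{proof}

\subsection{Classification of \texorpdfstring{$t$}{t}-structures}

Taking $\I=0$ in Theorem~\ref{main} gives the following.

\begin{corollary}
The $t$-structures in $\CC$ are in bijection with the cluster tilting subcategories such that each connected component of the quiver has a single colour.
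\end{corollary}

For the cluster category of a quiver we can list the $t$-structures explicitly. In this subsection, $Q$ is infinite, connected and locally finite, has no infinite paths, and is not of type $A_\infty$. The excluded type is treated in \cite{Ng}. We use the following facts about $\CC=\CC(Q)$ from \cite{BLP,LP}.
\begin{itemize}
\item The indecomposables are the indecomposable representations and the $P_v[1]$. We have $M[1]=\tau M$ for a representation without projective summands, and
\[\Ext^1_\CC(M,N)\cong\Ext^1_Q(M,N)\oplus D\Ext^1_Q(N,M)\quad\text{for }M,N\in\rep Q.\]
\item The $P_v[n]$ form an Auslander-Reiten component of shape $\mathbb{Z}Q^{\rm op}$. The other components are called regular. There is one of them in type $D_\infty$, and there are two in type $A_\infty^\infty$.
\item In type $A_\infty^\infty$, the quasi-simple representations in a regular component are thin, and their supports partition the vertices into intervals. The translation $\tau$ moves each interval to the next, in opposite directions for the two components. Every regular indecomposable is an iterated extension of quasi-simples in its component. Moreover, $\Hom(P_v,P_v[n])\neq0$ for $n\ge2$.
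\end{itemize}
In particular, for any object $M$ and $|n|\gg0$, the object $M[n]$ is a representation without projective summands. In this range the dimension vectors $x_n$ of the $M[n]$ satisfy
\begin{equation}\label{euler}
\langle x_n,y\rangle=-\langle y,x_{n+1}\rangle,\qquad\text{where }\langle x,y\rangle=\sum_vx(v)y(v)-\sum_{v\to w}x(v)y(w).
\end{equation}
Put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$, and let $e_v$ be the unit vector at $v$.

An infinite connected locally finite graph is of type $A_\infty$, $A_\infty^\infty$ or $D_\infty$, or else it has a Euclidean subgraph, not necessarily full. In the latter case, the minimal positive null root $\delta$ of the subgraph satisfies
\begin{equation}\label{delta}
(\delta,e_v)\le0\text{ for all }v,\qquad(\delta,e_v)<0\text{ for some }v.
\end{equation}
For the strict inequality, take a vertex outside the subgraph and adjacent to it.

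A \emph{tail} of $Q$ is a sequence $v_0,v_1,\dots$ of distinct vertices in which each $v_i$, $i\geq1$, meets exactly two arrows, joining it to $v_{i-1}$ and $v_{i+1}$. Tails which agree after deleting initial segments are identified. Let $\Theta$ be the set of tails. We call $M\in\CC$ \emph{outgoing} if, for each vertex $v$, we have $\Hom(P_v,M[n])=0$ for $n\gg0$. We call it \emph{incoming} if this holds for $n\ll0$. The duality $\CC(Q)^{\rm op}\simeq\CC(Q^{\rm op})$ exchanges the two notions. An object $G$ is \emph{2-spherical} if $\Hom(G,G[n])$ is $\kk$ for $n=0,2$ and zero otherwise.

\begin{lemma}\label{out}\
\begin{enumerate}
\item If $\Hom(P_v,M[n])=0$ for one vertex $v$ and all $n\gg0$, then $M$ is outgoing.
\item The outgoing objects form a direct sum $\bigoplus_{t\in\Theta}\OO_t$ of pairwise orthogonal thick subcategories, and each $\OO_t$ is generated by a 2-spherical object $G_t$.
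\end{enumerate}
\end{lemma}

\begin{proof}
After shifting $M$, we may assume that \eqref{euler} holds for all $n\geq0$. For $y=e_v$ it reads
\begin{equation}\label{mesh}
x_n(v)+x_{n+1}(v)=\sum_{u\to v}x_n(u)+\sum_{v\to w}x_{n+1}(w).
\end{equation}
So eventual vanishing at $v$ spreads to the neighbours of $v$. This proves (1).

For a tail $t$, extend the full subquiver on $v_1,v_2,\dots$ to a quiver $Q_t$ of type $A_\infty^\infty$ without infinite paths. For $i\gg0$, the indecomposable projective and injective representations at $v_i$ are the same over $Q$ and over $Q_t$. Hence, for representations supported far enough out in $t$, the translation $\tau$ and the extension groups are the same over both quivers. Let $\OO_t$ consist of the outgoing $M$ such that $M[n]$ is supported in $t$ for $n\gg0$.

Let $M$ be outgoing and indecomposable. Then $s=\sum_{n\ge0}x_n$ takes finite values. Summing \eqref{mesh} over $n$ gives $(s,e_v)=0$ for all $v$ outside a finite set $\Sigma$. The quiver $Q\setminus\Sigma$ has finitely many components. On each of them $s$ is subadditive, so it is either zero or strictly positive. As in \cite{HPR}, an infinite component on which $s$ is positive has no Euclidean subgraph: computing in that component, \eqref{delta} would give
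\[0\le(\delta,s)=\sum_vs(v)(\delta,e_v)<0.\]
So $\supp s$ lies in the union of a finite set and finitely many tails. For $n\gg0$, the connected set $\supp x_n$ lies far out in one of these tails. By the previous paragraph, $\supp x_{n+1}$ lies in the same tail. Thus $M$ belongs to some $\OO_t$.

If $M\in\OO_t$ and $N\in\OO_{t'}$ with $t\ne t'$, then $\Hom(M,N)=\Ext^1(M[n+1],N[n])=0$, since the two supports are disjoint and non-adjacent for $n\gg0$. The outgoing objects form a thick subcategory and each $\OO_t$ is stable under shifts. So each $\OO_t$ is thick.

In $\CC(Q_t)$, the outgoing indecomposables which move along $t$ form one regular component, by the facts recalled above. Let $G_t$ be a quasi-simple representation in this component, supported far out in $t$, and regard it as a representation of $Q$. Then $G_t\in\OO_t$, and every object of $\OO_t$ has a shift which is an iterated extension of the $G_t[n]$, $n\geq0$. For $m,n\geq 0$, the space $\Ext^1_\CC(G_t[m],G_t[n])$ is $\kk$ if the two supports are adjacent intervals, that is, if $|m-n|=1$. It is zero otherwise. So $G_t$ is 2-spherical.
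\end{proof}

An idempotent complete algebraic triangulated category generated by a 2-spherical object is equivalent to the cluster category of type $A_\infty$, and its Auslander-Reiten quiver is $\mathbb{Z}A_\infty$ \cite{KYZ,HJ}. Being thick, $\OO_t$ contains the Auslander-Reiten triangles of $\CC$ ending in its indecomposables. So $\ind\OO_t$ is a component of $\CC$. It is regular, because $Q$ is not of type $A_\infty$.

For $p\in\mathbb{Z}$, let $\OO_t(p)$ be the smallest extension-closed subcategory containing the $G_t[n]$ with $n\ge p$, and put $\OO_t(\infty)=0$. By \cite{Ng} or \cite[Theorem A]{HJY}, the left halves of the $t$-structures in $\OO_t$ are $\OO_t$ and the $\OO_t(p)$. For finite $p$ the heart is $\add G_t[p-1]$.

\begin{lemma}\label{dichotomy}
Let $X$ and $Y$ be indecomposable, with $\Ext^1(X[n],Y)=0$ for all $n\geq0$. Then $X$ is outgoing or $Y$ is incoming.
\end{lemma}

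\begin{proof}
If $X$ is a shift of some $P_v$, then $Y$ is incoming by the dual of Lemma~\ref{out}(1). In types $D_\infty$ and $A_\infty^\infty$ there are as many tails as regular components, so every other $X$ is outgoing. We may therefore assume that $Q$ has a Euclidean subquiver $Q'$. Let $\tau'$ be its Auslander-Reiten translation. Choose a simple regular representation $W$ of $Q'$ with $\tau'W\cong W$. Its dimension vector is $\delta$.

Suppose that $X$ is not outgoing and $Y$ is not incoming. By \eqref{euler}, the dimension vectors $x_n$ of $X[n]$, $n\gg0$, satisfy
\[\langle\delta,x_{n+1}\rangle=\langle\delta,x_n\rangle-(\delta,x_n).\]
By \eqref{delta} and Lemma~\ref{out}(1), we have $(\delta,x_n)\le0$, with strict inequality infinitely often. So $\langle\delta,x_n\rangle\to\infty$, and there is a non-zero homomorphism $W\to X[n]$ for some large $n$. Its image $J$ is $W$ or a preinjective representation of $Q'$. Dually, there is a non-zero homomorphism $Y[-m]\to W$ for some large $m$. Its image $K$ is $W$ or a preprojective representation of $Q'$.

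We claim that $\Hom_{Q'}(K,\tau'^rJ)\ne0$ for $r\gg0$. If $J=W$ or $K=W$, this follows from $\tau'W\cong W$. Otherwise it holds because almost all indecomposable preinjective representations of $Q'$ are sincere.

For any representation $L$ of $Q'$, the representation $\tau'L$ embeds in $\tau L$. This is \cite[Lemma VIII.5.2]{ASS}, applied to $\kk Q'$ as a quotient of the path algebra of a large finite full subquiver of $Q$. Moreover, $\tau$ preserves monomorphisms, since $\rep Q$ is hereditary. By induction, $\tau'^rJ$ embeds in $X[n+r]$. We obtain a non-zero homomorphism
\[Y[-m]\twoheadrightarrow K\to\tau'^rJ\hookrightarrow X[n+r].\]
Hence $\Ext^1_\CC(Y,X[m+n+r-1])\ne0$, contrary to the assumption.
\end{proof}

Call $p\colon\Theta\to\mathbb{Z}\cup\{\infty\}$ \emph{admissible} if each vertex lies in the support of only finitely many of the representations $G_t[n]$ with $t\in\Theta$ and $n\geq p(t)$. This is automatic if $\Theta$ is finite. Put $\X_p=\bigoplus_t\OO_t(p(t))$. Dually, the incoming objects provide 2-spherical objects $G'_t$. Using the $G'_t[-n]$ with $n\ge q(t)$, we define \emph{coadmissible} functions $q$ and subcategories $\Y_q$ in the same way.

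\begin{theorem}\label{tstr}
Let $Q$ be an infinite connected locally finite quiver without infinite paths, not of type $A_\infty$. The $t$-structures in $\CC(Q)$, each listed once, are
\begin{enumerate}
\item $(\X_p,\X_p\pe)$ with $p$ admissible;
\item $(\Y_q\pe,\Y_q)$ with $q$ coadmissible.
\end{enumerate}
The heart is semisimple, with one simple object for each tail at which $p$, respectively $q$, is finite. In particular, non-trivial $t$-structures exist if and only if $Q$ has a tail. If $Q$ has $r<\infty$ tails, then the $t$-structures are parametrized by $(\mathbb{Z}\cup\{\infty\})^r\times\mathbb{Z}/2$.
\end{theorem}

\begin{proof}
Take $\T=\add\{P_v[2]\mid v\in Q_0\}$, and note that $\Hom(M,P_v[2])\cong DM_v$ for $M\in\rep Q$.

Let $p$ be admissible. Then $\X_p$ is closed under extensions and $[1]$. By Theorem~\ref{main}, it suffices to approximate each $P_v[2]$. Fix $t$ with $p(t)$ finite and write $G=G_t$. Suppose that an object $M$ satisfies $\Hom(G[m],M)=0$ for all $m>n$. As $G$ is 2-spherical, the cone $M'$ of the evaluation map $\Hom(G[n],M)\otimes G[n]\to M$ satisfies $\Hom(G[m],M')=0$ for all $m\geq n$. Since $G$ is outgoing, we can start from $M=P_v[2]$ with $n$ large, and repeat this step down to $n=p(t)$. The octahedral axiom gives a triangle
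\[X_t\to P_v[2]\to N\to X_t[1]\]
with $X_t\in\OO_t(p(t))$ and $\Hom(\OO_t(p(t)),N)=0$. So $X_t\to P_v[2]$ is a right $\OO_t(p(t))$-approximation. By admissibility, $X_t=0$ for almost all $t$, and $\bigoplus_tX_t\to P_v[2]$ is a right $\X_p$-approximation. Hence the pairs in (1), and dually those in (2), are $t$-structures.

Conversely, let $(\X,\Y)$ be a $t$-structure. By Lemma~\ref{dichotomy}, either all objects of $\X$ are outgoing or all objects of $\Y$ are incoming. By duality we assume the former. Then $\X=\bigoplus_t(\X\cap\OO_t)$. Each summand is contravariantly finite in $\CC$ and closed under extensions and $[1]$, so it is the left half of a $t$-structure in $\OO_t$.

Suppose that $\OO_t\subseteq\X$. For $v\in\supp G_t$ there is a triangle $N\to O\to P_v[2]\to N[1]$ with $0\ne O\in\OO_t$ and $N\in\OO_t\pe$. Here $\Hom(N,O)=\Ext^1(N,O[-1])=0$, so $O$ is a summand of $P_v[2]$. This is impossible, as $O$ is regular. Hence $\X=\X_p$ for some $p$. A right $\X$-approximation of $P_v[2]$ involves only finitely many tails, and each $G_t$ is outgoing. So $p$ is admissible.

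The heart is the sum of the hearts in the $\OO_t$, namely $\add\{G_t[p(t)-1]\mid p(t)<\infty\}$, and it determines $p$. Finally, admissibility gives $P_v[-m]\in\X_p\pe$ for $m\gg0$, whereas all objects of $\Y_q$ are regular. So the two families are disjoint.
\end{proof}

For type $A_\infty^\infty$ we have $r=2$, and the theorem gives the list in \cite[Section 5.2]{CZZ}. For type $D_\infty$ we have $r=1$.

\subsection{Relationship with Ptolemy diagrams}

In $\CC(\Z)$ all the data of Theorem~\ref{main} can be read off from a picture. Write $x^-$ for the predecessor of $x$ in the cyclic order. We recall the following from \cite[Section 2]{GHJ}. The shift is $\{x,y\}[1]=\{x^-,y^-\}$. There is a non-zero morphism $\{x_0,x_1\}\to\{y_0,y_1\}$ exactly when, for a suitable labelling,
\[x_0\le y_0\le x_1^{--}<x_1\le y_1\le x_0^{--}.\]
It factors through a diagonal exactly when that diagonal joins $[x_0,y_0]$ to $[x_1,y_1]$. The cluster tilting subcategories are the triangulations having a fountain or a leapfrog converging to each limit point \cite[Theorem 0.5]{GHJ}.

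Fix $\T$ as in Example~\ref{examples}(3). Let $\R$ be cluster tilting and $R=\{a,c\}\in\ind\R$. The diagonal $R^*$ crosses $R$ and no other member of $\R$. Write $R^*=\{b,d\}$ with $a<b<c<d$.

\begin{proposition}
The vertices joined to $R$ in the quiver of $\R$ are those sides of the quadrilateral $abcd$ which are diagonals. The vertex $R$ is green if and only if some diagonal in $\T$ joins $[a,b)$ to $[c,d)$.
\end{proposition}

\begin{proof}
A diagonal crossing a side differs from $R$ and crosses $R$ or $R^*$, so it is not in $\R$. Hence the sides which are diagonals belong to $\R$. Let $R'\ne R$ be a diagonal in $\R$ with a non-zero morphism to $R$. It crosses neither $R$ nor $R^*$. So it is $\{a,x\}$ with $a<x\le b$, or $\{c,x\}$ with $c<x\le d$, and the morphism factors through $\{a,b\}$ or $\{c,d\}$. The morphisms from these two sides to $R$ factor through no third diagonal in $\R$. This determines the arrows ending at $R$. Symmetrically, the arrows starting at $R$ end at $\{a,d\}$ and $\{b,c\}$.

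The vertex $R$ is green exactly when $S_R=E(R^*)$ is a quotient of $\Hom(-,T)|_\R=E(T[-1])$ for some $T\in\ind\T$. As $E$ is full, this means that the non-zero morphism $R\to R^*[1]=\{b^-,d^-\}$ factors through $T$. This is the stated condition.
\end{proof}

Thus the sets of diagonals characterized in \cite[Theorem 0.9]{GHJ}, by the Ptolemy condition and two convergence conditions, are produced exactly once each by the following rule. Choose a cluster tilting triangulation $\R$. Choose a subset $\I$ which meets every pair of differently coloured diagonals bounding a common triangle. Then take $\I$, the green diagonals of $\R$, and all diagonals outside $\R$ which cross neither a red diagonal nor a member of $\I$.

\begin{remark}
Theorem~\ref{main}(3) also sharpens \cite[Theorem 4.4]{CZZ} in its own language. For a Ptolemy diagram $\mathbb{P}$ of the strip, let $\mathbb{P}_u$ be the set of its arcs crossing $u$. That theorem says that $\mathbb{P}$ gives the right half $\Y$ of a cotorsion pair exactly when $\mathbb{P}_u$ has a finite $\tau$-basis for every arc $u$. Any Ptolemy diagram is a directed union of finite ones, which give halves of cotorsion pairs. So $\Y$ is always closed under extensions. By \cite[Lemma 4.3]{CZZ}, $\mathbb{P}_u$ has a finite $\tau$-basis if and only if $M_u[-1]$ has a left $\Y$-approximation, where $M_u$ is the object given by $u$. It is therefore enough to test the connecting arcs $u$ of the single triangulation given by the projective representations.
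\end{remark}

\end{document}
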